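# An elementary proof of subordination for the sum of two random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kargin showed that the resolvent of the sum of two independently rotated Hermitian matrices is approximately subordinated to the resolvent of each summand. We give a short proof from first principles. His estimates for the expected resolvent and for its trace both follow from one stronger bound in the Hilbert–Schmidt norm. The proof needs no preliminary study of the subordination function. It also replaces the Gromov–Milman concentration theorem by Jensen's inequality along a random one-parameter group of unitaries.

## 1. Introduction

### 1.1. Subordination

Add a large rotationally invariant random matrix to a Hermitian matrix $A$. On average, the effect on the resolvent $G_A(z)=(A-z)^{-1}$ is little more than a change of the argument $z$. This note gives an elementary proof of that fact, with error bounds.

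In complex analysis, a function obtained from another by an analytic change of variable in the upper half-plane is called *subordinated* to it. For free self-adjoint operators $a$ and $b$, Voiculescu [14] and Biane [5] established an exact relation of this kind: the conditional expectation of $(a+b-z)^{-1}$ given $a$ equals $(a-\omega(z))^{-1}$, where $\operatorname{Im}\omega(z)\ge\operatorname{Im}z$. Kargin [9] found a quantitative version for matrices in the following setting.

Fix real diagonal $N\times N$ matrices $\widetilde A$ and $\widetilde B$, and let $K=\max\{\|\widetilde A\|,\|\widetilde B\|\}$. We exclude the trivial case $K=0$. For independent Haar unitaries $U$ and $V$, put
$$A=V\widetilde AV^*,\qquad B=U\widetilde BU^*,\qquad H=A+B.$$
Write $G_H(z)=(H-z)^{-1}$, $m_A=N^{-1}\operatorname{Tr}G_A$, and
$$m_H=\frac1N\operatorname{Tr}G_H,\qquad f_A=\frac1N\operatorname{Tr}(AG_H),\qquad f_B=\frac1N\operatorname{Tr}(BG_H).$$
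Kargin's approximate subordination functions are
$$\omega_B(z)=z-\frac{\mathbb Ef_B(z)}{\mathbb Em_H(z)},\qquad \omega_A(z)=z-\frac{\mathbb Ef_A(z)}{\mathbb Em_H(z)}.\tag{1}$$

The symbols $\mathbb E_U$ and $\mathbb P_U$ refer to $U$, with $V$ held fixed. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$, and none of them is normalized. The positive constants $c,C,C_0,C_1$ depend only on $K$. Throughout the paper,
$$\eta:=\operatorname{Im}z\in(0,1),\qquad|\operatorname{Re}z|\le K.$$

**Theorem 1.1.** *For every $N$,*
$$\min\{\operatorname{Im}\omega_A(z),\operatorname{Im}\omega_B(z)\}\ge\eta-\frac{C}{N^{3/2}\eta^6}.$$

This sharpens [9, Theorem 1.1], where the loss is $C/(N\eta^7)$ and $N\gg\eta^{-5}$ is assumed. Here it is a by-product, and it is not used in the proof of the main theorem.

**Theorem 1.2.** *There is $C_0\ge1$ such that, for $N\ge C_0\eta^{-10/3}$, the matrix $A-\omega_B(z)$ is invertible and*
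$$\big\|\mathbb E_UG_H(z)-G_A(\omega_B(z))\big\|_2\le\frac{C}{N^{3/2}\eta^6}.\tag{2}$$
*Moreover, the following hold for $N\ge C_0\eta^{-7}$.*

*(i)* $\displaystyle\big\|\mathbb E_UG_H(z)-G_A(\omega_B(z))\big\|\le\frac{C}{N\eta^6}$.

*(ii)* $\displaystyle\big|\mathbb Em_H(z)-m_A(\omega_B(z))\big|\le\frac{C}{N^2\eta^6}$.

*(iii) If $\delta>0$ and $N\ge N_0(K,\delta)$, then for all $j,k$,*
$$\mathbb P_U\big\{|G_H(z)_{jk}-G_A(\omega_B(z))_{jk}|\ge\delta\big\}\le\exp(-c\delta^2N^{3/7}).$$

Parts (i)–(iii) are Kargin's main result [9, Theorem 1.2], with his hypothesis $N\gg\eta^{-7}$ written out. By symmetry, everything remains true when $(A,V)$ and $(B,U)$ are interchanged.

### 1.2. Comparison with earlier proofs

The proof in [9] starts from an identity of Pastur and Vasilchuk [11]. Its error term is controlled by the Gromov–Milman theorem [7], which rests on the Ricci curvature of $SU(N)$. To bound $G_A(\omega_B)$, Kargin then estimates $\operatorname{Im}\omega_B$ from below. For this he shows that $\mathbb E_UG_H$ is a function of $A$, confines its eigenvalues to a disc, and applies an eigenvalue perturbation theorem. Part (ii) needs a further computation.

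Benaych-Georges [4] carries this scheme over to singular values, and Tarrago [13] makes its constants explicit. Belinschi, Bercovici, Capitaine and Février [3] show instead that a matrix-valued subordination function is nearly scalar. These arguments also use the structure of $\mathbb E_UG_H$ and concentration on the unitary group. Bao, Erdős and Schnelli [1, 2] reach much smaller $\eta$ in the bulk, under assumptions on the limiting spectra, through a stability analysis and a continuity argument. The recent dynamical method of Çakmak and Opper [6] concerns inverses of positive definite sums.

We keep the Pastur–Vasilchuk identity, in a form equivalent to the one in [8, 9], and Kargin's lower bound on $|\mathbb Em_H|$. The rest changes in three ways.

1. **The location of $\omega_B$ is not needed.** The identity reads $(A-\omega_B)\mathbb E_UG_H=I-D$ with $D$ small. This already bounds $G_A(\omega_B)=(\mathbb E_UG_H)(I-D)^{-1}$. Kargin also inverts $I-D$, but as a step towards estimating $\operatorname{Im}\omega_B$.

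2. **One estimate gives both (i) and (ii).** The matrix $D$ is built from two covariances, and the Cauchy–Schwarz inequality bounds their Hilbert–Schmidt norms. Related covariance bounds occur in [3, 9, 13]. This norm is used in a similar way for sample covariance matrices, for example in [10].

3. **No concentration theorem is needed.** We join $B$ to an independent copy along $e^{itX}Be^{-itX}$, where $e^{iX}$ is an independent Haar unitary. At each time the position is independent of $X$. The fluctuation bounds therefore reduce to linear functions of $X$, and these reduce to sums of random signs. This adapts the Gaussian argument of Maurey and Pisier [12]. The resulting bounds are known consequences of [7], but we have not found this derivation in the literature.

### 1.3. Brief overview

Section 2 proves both theorems from one identity and one fluctuation lemma. These are proved in Appendices A and B, and both come from differentiating the resolvent along a rotation of $B$. The direction of rotation is deterministic in Appendix A and random in Appendix B. No result from the references is used in the proofs.

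## 2. Approximate subordination

The scalars $m_H$, $f_A$ and $f_B$ depend only on $V^*U$, which is Haar distributed for every fixed $V$. Their means under $\mathbb E_U$ and $\mathbb E$ therefore agree. From now on we fix $V$, regard $A$ as deterministic, and drop the subscript $U$. We also fix $z$ and write
$$G=G_H(z),\qquad m=m_H(z),\qquad\omega=\omega_B(z).$$

We have $\|G\|\le1/\eta$ and $\|H-z\|\le L:=3K+1$. Since $G-G^*=2i\eta G^*G$, every unit vector $v$ satisfies
$$\operatorname{Im}(v^*Gv)=\eta\|Gv\|^2\ge\eta/L^2.\tag{3}$$
In particular $|\mathbb Em|\ge\eta/L^2$, so the definition (1) makes sense.

For a complex random variable $\xi$, put $\operatorname{Var}\xi=\mathbb E|\xi-\mathbb E\xi|^2$ and $\operatorname{Cov}(\xi,G)=\mathbb E[(\xi-\mathbb E\xi)(G-\mathbb EG)]$. Appendix A derives the identity
$$(A-\omega)\,\mathbb EG=I-D,\qquad D:=\frac{A\operatorname{Cov}(m,G)-\operatorname{Cov}(f_A,G)}{\mathbb Em}.\tag{4}$$
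Appendix B proves the next lemma.

**Lemma 2.1.** *Let $\sigma^2=32\pi^2K^2/(N\eta^4)$. For every deterministic matrix $Q$, all $j,k$ and all $\delta>0$,*
$$\operatorname{Var}\operatorname{Tr}(QG)\le\sigma^2\|Q\|_2^2,\tag{5}$$
$$\mathbb P\{|G_{jk}-\mathbb EG_{jk}|\ge\delta\}\le4\exp\Big(-\frac{\delta^2}{4\sigma^2}\Big).\tag{6}$$

The variance bound shows that $D$ is small.

**Lemma 2.2.** *For every $N$, we have $\|D\|_2\le C_1N^{-3/2}\eta^{-5}$, where $C_1=64\pi^2K^3L^2$.*

*Proof.* If $\|Q\|_2=1$, then Cauchy–Schwarz and (5) give
$$\big|\operatorname{Tr}\big(Q\operatorname{Cov}(\xi,G)\big)\big|=\big|\mathbb E\big[(\xi-\mathbb E\xi)\operatorname{Tr}\big(Q(G-\mathbb EG)\big)\big]\big|\le\sigma\sqrt{\operatorname{Var}\xi}.$$
Taking the supremum over $Q$, we get $\|\operatorname{Cov}(\xi,G)\|_2\le\sigma\sqrt{\operatorname{Var}\xi}$. Next, (5) with $Q=I/N$ and $Q=A/N$ gives $\operatorname{Var}m\le\sigma^2/N$ and $\operatorname{Var}f_A\le K^2\sigma^2/N$. Hence
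$$\|D\|_2\le\frac{L^2}{\eta}\cdot\frac{2K\sigma^2}{\sqrt N}=\frac{C_1}{N^{3/2}\eta^5}.\qquad\square$$

*Proof of Theorem 1.1.* Choose a unit vector $v$ with $Av=av$, where $a$ is real, and let $g=v^*(\mathbb EG)v$. By (4), $(a-\omega)g=1-v^*Dv$. By (3), $\operatorname{Im}g=\eta\,\mathbb E\|Gv\|^2$, and this is at least both $\eta|g|^2$ and $\eta/L^2$. Therefore
$$\operatorname{Im}\omega=\frac{\operatorname{Im}g}{|g|^2}+\operatorname{Im}\frac{v^*Dv}{g}\ge\eta-\frac{L^2}{\eta}\|D\|.$$
Lemma 2.2 gives the claim for $\omega_B$, and symmetry gives it for $\omega_A$. $\square$

*Proof of Theorem 1.2.* Take $C_0=\max\{1,(2C_1)^{2/3}\}$. If $N\ge C_0\eta^{-10/3}$, then $\|D\|\le\|D\|_2\le1/2$ by Lemma 2.2. Thus $I-D$ has an inverse of norm at most $2$. By (4), $A-\omega$ is invertible too, and $G_A(\omega)=(\mathbb EG)(I-D)^{-1}$. It follows that
$$R:=G_A(\omega)-\mathbb EG=(\mathbb EG)(I-D)^{-1}D,\qquad\|R\|_2\le\frac2\eta\|D\|_2\le\frac{2C_1}{N^{3/2}\eta^6}.$$
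This is (2).

Now let $N\ge C_0\eta^{-7}$. Since $\eta<1$, the bound (2) applies. Part (i) follows from $\|R\|\le\|R\|_2$, and part (ii) from $|N^{-1}\operatorname{Tr}R|\le N^{-1/2}\|R\|_2$.

For (iii), note that $\eta\ge N^{-1/7}$. Hence $|R_{jk}|\le2C_1N^{-9/14}$, which is at most $\delta/2$ once $N$ is large in terms of $K$ and $\delta$. Put $c=(32\pi K)^{-2}$. By (6), applied with $\delta/2$, the probability in (iii) is at most
$$4\exp(-2c\delta^2N\eta^4)\le4\exp(-2c\delta^2N^{3/7}).$$
This is at most $\exp(-c\delta^2N^{3/7})$ as soon as $c\delta^2N^{3/7}\ge\log4$. $\square$

## Appendix A. Proof of identity (4)

For a Hermitian matrix $X$, let $B_t=e^{itX}Be^{-itX}$ and $G_t=(A+B_t-z)^{-1}$. Then
$$\frac{d}{dt}G_t=-i\,G_t[X,B_t]G_t.\tag{7}$$
If $X$ is deterministic, the law of $B_t$ does not depend on $t$. Differentiating $\mathbb EG_t$ at $t=0$ gives $\mathbb E[GXBG]=\mathbb E[GBXG]$. By linearity this holds for all complex matrices $X$.

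Let $e_1,\dots,e_N$ be the standard basis. For $X=e_le_j^*$, the $(l,k)$ entry reads $\mathbb E[G_{ll}(BG)_{jk}]=\mathbb E[(GB)_{ll}G_{jk}]$. Averaging over $l$ gives the identity of Pastur and Vasilchuk,
$$\mathbb E[mBG]=\mathbb E[f_BG].$$
Substitute $BG=I-(A-z)G$ and its normalized trace, $f_B=1-f_A+zm$. The result is
$$(\mathbb Em)I=A\,\mathbb E[mG]-\mathbb E[f_AG]+\mathbb EG.$$
On the other hand, (1) gives $\omega\,\mathbb Em=\mathbb Ef_A-1$, so
$$(\mathbb Em)(A-\omega)\,\mathbb EG=A\,(\mathbb Em)(\mathbb EG)-(\mathbb Ef_A)(\mathbb EG)+\mathbb EG.$$
Subtracting the last display from the previous one and dividing by $\mathbb Em$ proves (4). $\square$

## Appendix B. Fluctuations of the resolvent

When $N=1$, the matrix $G$ is deterministic and Lemma 2.1 is trivial. Assume $N\ge2$. We first treat linear functions of a rotationally invariant matrix.

**Lemma B.1.** *Let $X$ be a random Hermitian matrix with $\|X\|\le\pi$, whose law is invariant under unitary conjugation. Put $\kappa=4\pi^2/N$. For every deterministic Hermitian $M$ with $\operatorname{Tr}M=0$,*
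$$\mathbb E\big(\operatorname{Tr}(XM)\big)^2\le\kappa\|M\|_2^2,\qquad\mathbb Ee^{\operatorname{Tr}(XM)}\le e^{\kappa\|M\|_1^2}.$$

*Proof.* By invariance, the law of $\operatorname{Tr}(XM)$ depends only on the eigenvalues of $M$.

Consider first $\zeta=X_{11}-X_{22}$, which corresponds to the eigenvalues $1,-1,0,\dots,0$. Let $\varepsilon_2,\dots,\varepsilon_N$ be independent uniform signs, independent of $X$, and put $v=(N-1)^{-1/2}\sum_{k\ge2}\varepsilon_ke_k$. Since $v$ is a unit vector orthogonal to $e_1$, the matrix $e_1v^*+ve_1^*$ has those same eigenvalues. So $\zeta$ has the law of
$$2\operatorname{Re}(e_1^*Xv)=\sum_{k\ge2}\varepsilon_kx_k,\qquad x_k:=\frac{2\operatorname{Re}X_{1k}}{\sqrt{N-1}}.$$
The first row of $X$ has length at most $\pi$, so $\sum x_k^2\le4\pi^2/(N-1)\le2\kappa$. Averaging over the signs and using $\cosh x\le e^{x^2/2}$, we obtain
$$\mathbb E\zeta^2\le2\kappa,\qquad\mathbb Ee^{s\zeta}\le e^{\kappa s^2}\quad(s\in\mathbb R).\tag{8}$$

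In general we may take $M=\operatorname{diag}(\mu_1,\dots,\mu_N)\ne0$, with $\sum\mu_k=0$. The diagonal entries of $X$ are exchangeable, so
$$\mathbb E[X_{kk}X_{ll}]=\mathbb E[X_{11}X_{22}]+\tfrac12\mathbf 1_{k=l}\,\mathbb E\zeta^2.$$
Multiply by $\mu_k\mu_l$ and sum. The first term drops out, leaving $\mathbb E(\operatorname{Tr}(XM))^2=\frac12\|M\|_2^2\,\mathbb E\zeta^2\le\kappa\|M\|_2^2$.

Finally, $\operatorname{Tr}(XM)=\sum_k\mu_k(X_{kk}-X_{11})$. This is a convex combination, with weights $|\mu_k|/\|M\|_1$, of the variables $\pm\|M\|_1(X_{kk}-X_{11})$. Each of them is either zero or distributed as $\|M\|_1\zeta$. Convexity of the exponential and (8) give the second bound. $\square$

*Proof of Lemma 2.1.* Let $W$ be a Haar unitary independent of $U$. Write $W=e^{iX}$, where $X$ is Hermitian with spectrum in $(-\pi,\pi]$. The map $W\mapsto X$ commutes with unitary conjugation, so $X$ satisfies the hypotheses of Lemma B.1.

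Define $B_t$ and $G_t$ as in Appendix A, using this $X$. The path has two properties.

(a) For each $t$, the pair $(X,B_t)$ has the law of $(X,B)$. Indeed, given $X$, the matrix $e^{itX}U$ is Haar distributed.

(b) The endpoint $B_1$ is an independent copy of $B_0=B$. Indeed, given $U$, the matrix $WU$ is Haar distributed.

Put $F_t=\operatorname{Re}\operatorname{Tr}(QG_t)$. By (7) and cyclicity of the trace,
$$\frac{d}{dt}F_t=\operatorname{Tr}(XM_t),\qquad M_t:=\frac{Y_t+Y_t^*}{2},\qquad Y_t:=-i\,[B_t,G_tQG_t].$$
The matrix $M_t$ is a function of $B_t$ alone. It is Hermitian, has trace zero, and satisfies
$$\|M_t\|_p\le2K\eta^{-2}\|Q\|_p\qquad(p=1,2).\tag{9}$$
For every convex $\Phi:\mathbb R\to\mathbb R$,
$$\mathbb E\Phi(F_0-\mathbb EF_0)\le\mathbb E\Phi(F_1-F_0)\le\int_0^1\mathbb E\Phi\big(\operatorname{Tr}(XM_t)\big)\,dt=\mathbb E\Phi\big(\operatorname{Tr}(XM_0)\big).$$
The first step uses (b) and Jensen's inequality conditionally on $B_1$. The second is Jensen's inequality on $[0,1]$, and the last is (a).

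Take $\Phi(x)=x^2$ and $\Phi(x)=e^x$. Since $X$ is independent of $B$, Lemma B.1 applies conditionally on $B$, with $M=M_0$. Using (9) and $\kappa(2K\eta^{-2})^2=\sigma^2/2$, we find
$$\operatorname{Var}F_0\le\tfrac12\sigma^2\|Q\|_2^2,\qquad\mathbb Ee^{F_0-\mathbb EF_0}\le\exp\big(\tfrac12\sigma^2\|Q\|_1^2\big).\tag{10}$$
Adding the variance bounds for $Q$ and $iQ$ proves (5).

For (6), let $Z=G_{jk}-\mathbb EG_{jk}$ and $r=\delta/\sqrt2$. If $|Z|\ge\delta$, then $\operatorname{Re}(\theta Z)\ge r$ for some $\theta\in\{1,-1,i,-i\}$. Apply (10) with $Q=s\theta e_ke_j^*$ and $s=r/\sigma^2$. Markov's inequality gives
$$\mathbb P\{\operatorname{Re}(\theta Z)\ge r\}\le e^{-sr+\sigma^2s^2/2}=e^{-\delta^2/(4\sigma^2)}.$$
Summing over the four values of $\theta$ proves (6). $\square$
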